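\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\sS}{{\mathbb{S}^2}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\intrd}{\int_{\mathbb{R}^3}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vs}{{v_*}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp exponential moments]
{Sharp exponential moments for the homogeneous Boltzmann equation with hard potentials and no cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the homogeneous Boltzmann equation with hard potentials and no cutoff, Fournier proved the
creation of exponential moments of order $\min\{\rho_*,2\}$, where $\rho_*=2\gamma/(2-\nu)$.
We show that no solution creates a moment of higher order.
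When $\rho_*<2$, we compute the best constant in the exponential at every time.
When $\rho_*\geq 2$, we find the best constant valid for all solutions as $t\to0$; it exceeds the known one by a
power of $\log(1/t)$ if $\rho_*>2$.
We also prove that exponential moments of order $\rho<2$ are propagated, uniformly in time, with no loss in
the constant, and that this is false for $\rho=2$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boltzmann equation}
In a dilute gas whose state does not depend on position, the distribution $f_t$ of velocities evolves according to
\begin{equation}\label{be}
\partial_t f_t(v)=\intrd\dd\vs\int_\sS\dd\omega\,B(|v-\vs|,\cos\theta)\big[f_t(v')f_t(v'_*)-f_t(v)f_t(\vs)\big].
\end{equation}
Here $\theta$ is the angle between $v-\vs$ and $\omega$, and
$$v'=\frac{v+\vs}2+\frac{|v-\vs|}2\omega,\qquad v'_*=\frac{v+\vs}2-\frac{|v-\vs|}2\omega.$$
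See Villani \cite{V} for background. The conserved quantities are normalized by
\begin{equation}\label{norm}
\intrd f_t(\dd v)=1,\qquad\intrd vf_t(\dd v)=0,\qquad\intrd|v|^2f_t(\dd v)=1.
\end{equation}

\subsection{Assumptions}
Our hypotheses are those of Fournier \cite{F}. We fix $\gamma\in(0,1]$, $\nu\in(0,2)$, $\kappa_2\geq\kappa_1>0$
and a measurable function $\beta$ on $(0,\pi]$ such that
\begin{align*}
&(H_1(\gamma))\qquad B(|v-\vs|,\cos\theta)\sin\theta=|v-\vs|^\gamma\beta(\theta),\\
&(H_2(\nu))\qquad\kappa_1\theta^{-\nu-1}\leq\beta(\theta)\leq\kappa_2\theta^{-\nu-1}.
\end{align*}
We put $\rho_*=2\gamma/(2-\nu)$, so that $\rho_*<2$ exactly when $\gamma+\nu<2$.
The sharp constants depend on $\beta$ through
$$\lambda(p)=2\pi\int_0^\pi\Big[1-\cos^p\frac\theta2-\sin^p\frac\theta2\Big]\beta(\theta)\dd\theta,\qquad
\ell_-=\liminf_{p\to\infty}\frac{\lambda(p)}{p^{\nu/2}},\qquad\ell_+=\limsup_{p\to\infty}\frac{\lambda(p)}{p^{\nu/2}}.$$
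Note that $\lambda(p)>0$ for $p>2$. The substitution $\theta=u/\sqrt p$ and dominated convergence give
$$c_\nu\kappa_1\leq\ell_-\leq\ell_+\leq c_\nu\kappa_2,\quad\hbox{where}\quad
c_\nu=2\pi\int_0^\infty\frac{1-e^{-u^2/8}}{u^{1+\nu}}\dd u=\frac{2\pi\,\Gamma(1-\nu/2)}{8^{\nu/2}\,\nu}.$$
If $\beta(\theta)\sim\kappa\theta^{-\nu-1}$ as $\theta\to0$, as for inverse power laws, they give
$\ell_-=\ell_+=c_\nu\kappa$.

\subsection{Weak solutions}
Let $(\theta,\varphi)$ be spherical coordinates for $\omega$, with axis $v-\vs$, and set
$$\cA\phi(v,\vs)=\frac12\int_0^\pi\int_0^{2\pi}[\phi(v')+\phi(v'_*)-\phi(v)-\phi(\vs)]\dd\varphi\,\beta(\theta)\dd\theta.$$

\begin{defi}
A weak solution is a weakly continuous family $(f_t)_{t\geq0}$ of probability measures satisfying \eqref{norm},
such that $\sup_{t\geq t_0}\intrd|v|^pf_t(\dd v)<\infty$ for all $p,t_0>0$, and such that for $\phi\in C^2_b(\rd)$ and $t>0$,
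\begin{equation}\label{weak}
\frac{\dd}{\dd t}\intrd\phi(v)f_t(\dd v)=\intrd\intrd\cA\phi(v,\vs)|v-\vs|^\gamma f_t(\dd\vs)f_t(\dd v).
\end{equation}
\end{defi}

By Lu--Mouhot \cite[Theorem 1.3]{LM}, every $f_0$ satisfying \eqref{norm} gives rise to a weak solution.
These are the solutions studied in \cite{F}, where the moment bound is quoted from \cite{LM} rather than put in the definition.
The factor $1/2$ in $\cA$, required by \eqref{be}, is omitted in \cite{F}. It only changes the unit of time.

The function $\cA\phi$ is continuous and bounded by $C|v-\vs|^2\sup\{|\nabla^2\phi(w)|:|w|^2\leq|v|^2+|\vs|^2\}$, see \cite{LM}.
By truncation, \eqref{weak} thus holds, with a continuous right-hand side, when $\phi$, $\nabla\phi$ and $\nabla^2\phi$ grow polynomially.
It also holds for $\phi(v)=e^{\xi\cdot v}$ on any time interval where a Gaussian moment is bounded.

\subsection{Main results}
The main theorem of \cite{F} has two parts. First, with $\rho=\min\{\rho_*,2\}$ and some small $\sigma>0$, the integral
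$\int\exp[\sigma t^{\rho/\gamma}|v|^\rho]f_t(\dd v)$ is bounded for small times.
Second, if $\rho\in(0,2]$ and $\int\exp[\sigma_0|v|^\rho]f_0(\dd v)<\infty$, then
$\sup_{t\geq0}\int\exp[\sigma|v|^\rho]f_t(\dd v)<\infty$ for some small $\sigma>0$.
To say which moments are actually finite, we introduce
$$\sigma_\rho(t)=\sup\Big\{\sigma\geq0:\intrd\exp[\sigma|v|^\rho]f_t(\dd v)<\infty\Big\}\in[0,\infty].$$

\begin{thm}\label{law}
Assume $(H_1(\gamma))$ and $(H_2(\nu))$. The following holds for every weak solution and every $t>0$.
\vip
(i) If $0<\rho<\min\{\rho_*,2\}$, then $\sigma_\rho(t)=\infty$.
\vip
(ii) If $\rho=\rho_*<2$, then
$$[\rho\sigma_\rho(0)]^{1-\nu/2}+\gamma\ell_-t\;\leq\;[\rho\sigma_\rho(t)]^{1-\nu/2}\;\leq\;[\rho\sigma_\rho(0)]^{1-\nu/2}+\gamma\ell_+t.$$

(iii) If $\rho_*<\rho<2$, then $\sigma_\rho(t)=\sigma_\rho(0)$.
\vip
(iv) If $\rho_*<2$, then $\sigma_2$ is nonincreasing on $[0,\infty)$. If $\rho=\rho_*=2$, the upper bound in (ii) holds.
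\vip
(v) We have $\sigma_2(t)<\infty$, and hence $\sigma_\rho(t)=0$ for all $\rho>2$.
\end{thm}

Point (i) is contained in \cite{F}. Points (iii)--(v) show that no moment of order $\rho>\min\{\rho_*,2\}$ is ever created.
When $\ell_-=\ell_+=\ell$, point (ii) is an identity. Suppose for instance that $\rho_*<2$ and that $f_0$ has an infinite polynomial moment.
Then $\int\exp[\sigma|v|^{\rho_*}]f_t(\dd v)$ is finite for $\sigma$ below $\rho_*^{-1}(\gamma\ell t)^{\rho_*/\gamma}$ and infinite
for $\sigma$ above this value.

The next statement strengthens both parts of the theorem of \cite{F}. When $\rho_*\geq2$, we set
$$a_\ell(t)=\frac12(\gamma\ell t)^{2/\gamma}\Big(\frac{4\log(1/t)}{\gamma+\nu-2}\Big)^{(\gamma+\nu-2)/\gamma},\qquad t\in(0,1),$$
where the last factor equals $1$ if $\gamma+\nu=2$.

\begin{thm}\label{unif}
Assume $(H_1(\gamma))$ and $(H_2(\nu))$, fix $\ell\in(0,\ell_-)$, and let $(f_t)_{t\geq0}$ be a weak solution.
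\vip
(i) If $\rho_*<2$, then for every $T>0$ there is $C=C(\gamma,\beta,\ell,T)$ such that
$$\sup_{t\in(0,T]}\intrd\exp\big[\rho_*^{-1}(\gamma\ell t)^{\rho_*/\gamma}|v|^{\rho_*}\big]f_t(\dd v)\leq C.$$

(ii) If $\rho_*\geq2$, there is $T=T(\gamma,\beta,\ell)>0$ such that
$$\sup_{t\in(0,T]}\intrd\exp\big[a_\ell(t)|v|^2\big]f_t(\dd v)\leq2.$$

(iii) For all $\rho\in(0,2)$, $\sigma>0$ and $A>0$, there is $C=C(\gamma,\rho,\sigma,A)$ such that
$$\intrd\exp[\sigma|v|^\rho]f_0(\dd v)\leq A\quad\Longrightarrow\quad\sup_{t\geq0}\intrd\exp[\sigma|v|^\rho]f_t(\dd v)\leq C.$$
\end{thm}

The constant in (i) is optimal by Theorem \ref{law}-(ii), when $\ell_-=\ell_+$. Our last result shows that (ii) is
optimal as well, and that (iii) does not extend to $\rho=2$.

\begin{thm}\label{opt}
Assume $(H_1(\gamma))$ and $(H_2(\nu))$.
\vip
(i) Let $\rho_*\geq2$, and let $\Sigma(t)$ be the infimum of $\sigma_2(t)$ over all weak solutions, with arbitrary initial data. As $t\to0$,
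$$\Sigma(t)\asymp t^{2/\gamma}[\log(1/t)]^{(\gamma+\nu-2)/\gamma}.$$
If $\ell_-=\ell_+=\ell$, then $\Sigma(t)\sim a_\ell(t)$.
\vip
(ii) For every $\sigma>0$, there are a compactly supported $f_0$ and a time $t>0$ such that every weak solution
starting from $f_0$ satisfies $\intrd\exp[\sigma|v|^2]f_t(\dd v)=\infty$.
\end{thm}

\subsection{References}
With cutoff, Bobylev \cite{B} obtained the propagation of Gaussian moments by an induction on polynomial moments,
and Mouhot \cite{M} the creation of moments of order $\gamma/2$.
The order $\gamma$ was reached by Lu--Mouhot \cite{LM}, with or without cutoff, and by
Alonso--Ca\~nizo--Gamba--Mouhot \cite{ACGM}; see also Alonso--Gamba \cite{AG}.
It is observed in \cite{ACGM} that their creation rate is optimal, because dropping the gain term produces a subsolution.
This argument is not available without cutoff.

Without cutoff, Taskovi\'c--Alonso--Gamba--Pavlovi\'c \cite{TAGP} introduced Mittag-Leffler moments, which we use,
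and propagated some orders $\rho<2$. To our knowledge, the best previous result is that of Fournier \cite{F},
where the optimality of $\rho_*$ is supported by an informal computation.
Cao--He--Ji \cite{CHJ} propagate exponential weights of order $\rho<2$ for the inhomogeneous equation near equilibrium.
All these propagation theorems allow the constant in the exponential to decrease.

Our upper bounds combine the angular computation of \cite{F} with an induction in the spirit of \cite{B}.
To keep the right constants, we replace H\"older's inequality by the log-convexity bound \eqref{lc} below,
and we choose supersolutions for which the nonlinear terms are negligible at every order.
The lower bounds for $\rho_*\leq2$ come from a Taylor expansion backward in time, as in the Cauchy--Kovalevskaya theorem.
For Gaussian tails, we use Bobylev's identity \cite{B88} for the Laplace transform, and a doubling
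argument modeled on that of Pulvirenti--Wennberg \cite{PW}.
Pointwise Gaussian lower bounds for classical solutions without cutoff, with $\gamma+\nu\leq2$, are due to
Imbert--Mouhot--Silvestre \cite{IMS}. Theorem \ref{law}-(v) is an integral counterpart for measure solutions.

Informally, the speed of a fast particle is multiplied by $\cos(\theta/2)$ at rate $2\pi|v|^\gamma\beta(\theta)\dd\theta$.
This describes a self-similar Markov process, for which analogous tail estimates are known, see Rivero \cite{R} and Haas \cite{H}.
We do not use these results.

\subsection{About optimality}
We do not compute $\sigma_2(t)$ for a given solution at a given time.
No formula involving only $t$ and $\sigma_2(0)$ can exist. Indeed, all compactly supported data have $\sigma_2(0)=\infty$,
and each of them has $\inf_t\sigma_2(t)>0$ by \cite{F}, but this infimum can be arbitrarily small by Theorem \ref{opt}-(ii).
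We also leave open whether $\ell=\ell_-$ is allowed in Theorem \ref{unif}.

\subsection{About other cross sections}
The proofs of Theorem \ref{law}-(i)--(iv) and Theorem \ref{unif} use $(H_2(\nu))$ only through
$0<\ell_-\leq\ell_+<\infty$ and $\int_0^\pi\theta^q\beta(\theta)\dd\theta<\infty$ for $q>\nu$.
They also apply with cutoff, taking $\nu=0$ and $\ell_\pm=2\pi\int_0^\pi\beta(\theta)\dd\theta$.
In that case $\sigma_\gamma(t)=\sigma_\gamma(0)+\ell_\pm t$, and $\sigma_\rho$ is constant for $\gamma<\rho<2$.

\subsection{Plan}
Section \ref{spov} contains differential inequalities for the moments, and Section \ref{smom} a comparison principle.
Section \ref{sexp} relates polynomial and exponential moments.
Theorem \ref{unif} is proved in Sections \ref{scre} and \ref{spro}, Theorem \ref{law} in Sections \ref{sback} and \ref{slap},
and Theorem \ref{opt} in Section \ref{sopt}.

\subsection{Notation}
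From now on $(H_1(\gamma))$ and $(H_2(\nu))$ are in force and $(f_t)_{t\geq0}$ is a weak solution. We write
$$\la v\ra=\sqrt{1+|v|^2},\qquad M_p(t)=\intrd\la v\ra^pf_t(\dd v),\qquad y_n=M_{2n},\qquad
\Psi_\rho(t)=[\rho\sigma_\rho(t)]^{\gamma/\rho}.$$
In particular $y_1=2$. The map $p\mapsto M_p^{1/p}$ is nondecreasing and $p\mapsto\log M_p$ is convex. Hence
\begin{equation}\label{lc}
p\mapsto\frac{M_{p+\gamma}}{M_p}\ \hbox{ is nondecreasing}\qquad\hbox{and}\qquad
\frac{M_{2n+\gamma}}{y_n}\geq\Big(\frac{y_n}{y_{n-1}}\Big)^{\gamma/2}.
\end{equation}
We set $c_\theta=\cos(\theta/2)$, $s_\theta=\sin(\theta/2)$, and $\e_\delta=(\delta/4)^{2/\gamma}$ for $\delta\in(0,1)$.
The positive constants $c,C$ may change from line to line.

\section{A two-sided Povzner lemma}\label{spov}

Put $x=\la v\ra^2$ and $x_*=\la\vs\ra^2$. As computed in \cite[Section 2.1]{LM} and \cite[Section 2]{F},
\begin{equation}\label{coll}
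\la v'\ra^2=c_\theta^2x+s_\theta^2x_*+h,\quad\la v'_*\ra^2=s_\theta^2x+c_\theta^2x_*-h,\quad
h=2c_\theta s_\theta|v\times\vs|\cos(\varphi-\varphi_0),
\end{equation}
where $\varphi_0$ depends only on $v,\vs$. By \eqref{norm}, Jensen's inequality and $|v-\vs|^\gamma\geq|v|^\gamma-|\vs|^\gamma$,
\begin{equation}\label{freq}
\intrd|v-\vs|^rf_t(\dd\vs)\leq\la v\ra^r\ \hbox{ for }r\in(0,2],\qquad\intrd|v-\vs|^\gamma f_t(\dd\vs)\geq\la v\ra^\gamma-2.
\end{equation}
The point of the following lemma is that the same coefficient $\lambda$ appears in both directions.

\begin{lem}\label{pov}
(i) For all real $p\geq2$, we have $M_p'\geq-\lambda(p)M_{p+\gamma}$ on $(0,\infty)$.
\vip
(ii) Let $\delta\in(0,1)$ and let $n\geq2$ be an integer. At any positive time at which
$\binom njy_jy_{n-j}\leq\e_\delta y_n$ for all $1\leq j\leq n/2$, we have
$$y_n'\leq-(1-\delta)\lambda(2n)\,y_n\Big(\frac{y_n}{y_{n-1}}\Big)^{\gamma/2}.$$
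\end{lem}

\begin{proof}
Since $h$ has mean zero in $\varphi$, Jensen's inequality gives
$$\frac1{2\pi}\int_0^{2\pi}\la v'\ra^p\dd\varphi\geq(c_\theta^2x+s_\theta^2x_*)^{p/2}\geq c_\theta^p\la v\ra^p+s_\theta^p\la\vs\ra^p,$$
and similarly for $v'_*$. Thus $\cA\la\cdot\ra^p\geq-\frac12\lambda(p)(\la v\ra^p+\la\vs\ra^p)$, and (i) follows from \eqref{freq}.
\vip
For (ii), note that the mean of $\la v'\ra^{2n}$ in $\varphi$ is a polynomial in $|v\times\vs|^2$ with nonnegative coefficients.
It increases if we replace $|v\times\vs|$ by $\sqrt{xx_*}$. By Parseval's identity, we recover the bound of \cite{F}:
$$\frac1{2\pi}\int_0^{2\pi}\la v'\ra^{2n}\dd\varphi\leq\frac1{2\pi}\int_0^{2\pi}\big|c_\theta\sqrt x+s_\theta\sqrt{x_*}e^{i\varphi}\big|^{2n}\dd\varphi
=\sum_{j=0}^n\binom nj^2c_\theta^{2n-2j}s_\theta^{2j}x^{n-j}x_*^j.$$
The same holds for $v'_*$, with $x$ and $x_*$ exchanged. The numbers
$\pi_j=2\pi\binom nj\int_0^\pi c_\theta^{2n-2j}s_\theta^{2j}\beta(\theta)\dd\theta$ satisfy $\sum_{j=1}^{n-1}\pi_j=\lambda(2n)$.
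Using \eqref{freq} and $|v-\vs|^\gamma\leq\la v\ra^\gamma+\la\vs\ra^\gamma$, we find
$$y_n'\leq-\lambda(2n)(M_{2n+\gamma}-2y_n)+\sum_{j=1}^{n-1}\pi_j\binom nj\big[M_{2(n-j)+\gamma}\,y_j+y_{n-j}M_{2j+\gamma}\big].$$
By \eqref{lc}, the bracket is at most $2y_jy_{n-j}M_{2n+\gamma}/y_n$, so the sum is at most $2\e_\delta\lambda(2n)M_{2n+\gamma}$.
The hypothesis with $j=1$ gives $y_{n-1}\leq\e_\delta y_n$, so $y_n\leq\e_\delta^{\gamma/2}M_{2n+\gamma}$ by \eqref{lc}.
As $\e_\delta\leq\e_\delta^{\gamma/2}=\delta/4$, we obtain $y_n'\leq-(1-\delta)\lambda(2n)M_{2n+\gamma}$, and we apply \eqref{lc} once more.
\end{proof}

\section{Even integer moments}\label{smom}

We first check that moments do not jump at time $0$, using convex truncations as in Mischler--Wennberg \cite{MW}.

\begin{lem}\label{cont}
If all moments of $f_0$ are finite, then $\limsup_{t\to0}y_n(t)\leq y_n(0)$ for all $n\geq2$.
\end{lem}

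\begin{proof}
For $q>2$ and $R\geq1$, set $\psi_R(x)=\frac q2\int_0^x[u/(1+u/R)]^{q/2-1}\dd u$ and $\phi_R(v)=\psi_R(\la v\ra^2)$.
The function $\psi_R$ is convex, grows linearly, and increases to $x^{q/2}$ as $R\to\infty$.
Weak continuity and conservation of energy imply that $t\mapsto\int\phi_R\dd f_t$ is continuous at $0$. By convexity,
$$\psi_R(c_\theta^2x+s_\theta^2x_*)+\psi_R(s_\theta^2x+c_\theta^2x_*)\leq\psi_R(x)+\psi_R(x_*).$$
In \eqref{coll}, $h$ has mean zero and $|h|\leq\theta\sqrt{xx_*}$. So $\cA\phi_R$ is bounded above by the integral of the
first order Taylor remainders in $h$.
\vip
{\it Step 1.} Take $q\in(\max\{3,2\nu\},4)$. Then $\psi_R'$ is H\"older of order $q/2-1$, uniformly in $R$, whence
$\cA\phi_R\leq C(xx_*)^{q/4}$. Letting $R\to\infty$, we get $M_q(t)\leq M_q(0)+C\int_0^tM_r(s)\dd s$, where $r=\max\{2,q/2+\gamma\}<2+\gamma$.
By Lemma \ref{pov}-(ii), $y_2'\leq-cy_2^{1+\gamma/2}$ whenever $y_2\geq8/\e_{1/2}$. Thus $y_2(s)\leq C(1+s^{-2/\gamma})$, and
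$M_r(s)\leq C(1+s^{-(r-2)/\gamma})$ by H\"older's inequality. This is integrable at $0$, so $M_3\leq M_q$ is bounded on $[0,1]$.
\vip
{\it Step 2.} For an integer $q\geq4$, we have $\psi_R''(x)\leq Cx^{q/2-2}$, whence $\cA\phi_R\leq Cxx_*(x+x_*)^{q/2-2}$.
Since $\gamma\leq1$, this gives $M_q(t)\leq M_q(0)+C\int_0^tM_{q-1}(s)\dd s$. We conclude by induction on $q$.
\end{proof}

All our sharp upper bounds come from the next comparison principle.

\begin{lem}\label{bar}
Let $\delta\in(0,1)$, $t>0$ and $\tau\in[0,\infty]$. Set $\vartheta(s)=[(t+\tau)/(s+\tau)]^{2/\gamma}$, with $\vartheta=1$ if $\tau=\infty$.
Consider positive numbers $r_1=2,r_2,r_3,\dots$ and put $Y_n=r_1\cdots r_n$. Assume that for all $n\geq2$,
\begin{itemize}
\item[(a)] $Y_j/j!\leq\e_\delta\prod_{i=n-j+1}^n(r_i/i)$ for all $1\leq j\leq n/2$;
\item[(b)] if $\tau<\infty$, then $(1-\delta)\gamma(t+\tau)\lambda(2n)r_n^{\gamma/2}\geq2n$;
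\item[(c)] if $\tau>0$, then $y_n(0)\leq Y_n\vartheta(0)^{n-1}$.
\end{itemize}
Then $y_n(s)\leq Y_n\vartheta(s)^{n-1}$ for all $n\geq1$ and all $s\in(0,t]$.
\end{lem}

\begin{proof}
The claim is true for $n=1$. Assume it up to order $n-1$, and set $u=y_n/(Y_n\vartheta^{n-1})$.
Condition (a) means that $\binom njY_jY_{n-j}\leq\e_\delta Y_n$. At a time $s\in(0,t]$ where $u\geq1$, we thus have
$$\binom njy_jy_{n-j}\leq\e_\delta Y_n\vartheta^{n-2}\leq\e_\delta y_n\qquad\hbox{and}\qquad\frac{y_n}{y_{n-1}}\geq ur_n\vartheta.$$
If $\tau=\infty$, Lemma \ref{pov}-(ii) gives $u'\leq0$. If $\tau<\infty$, it gives, together with (b),
$$\frac{u'}u\leq\frac{-2nu^{\gamma/2}+2(n-1)}{\gamma(s+\tau)}\leq-\frac{2u^{\gamma/2}}{\gamma(s+\tau)},
\qquad\hbox{that is,}\qquad(u^{-\gamma/2})'\geq\frac1{s+\tau}.$$
So if $u(s_1)>1$ for some $s_1\in(0,t]$, then $u\geq u(s_1)$ on $(0,s_1]$. When $\tau>0$, this contradicts (c) and Lemma \ref{cont}.
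When $\tau=0$, the bounded function $u^{-\gamma/2}$ has derivative at least $1/s$ on $(0,s_1]$, which is impossible.
\end{proof}

\section{Exponential moments and polynomial moments}\label{sexp}

\begin{lem}\label{ml}
Let $\rho\in(0,2]$, $m>0$ and $\alpha=m/\rho$. There is $C=C(\alpha)$ such that for all $\sigma>0$ and $t\geq0$,
$$C^{-1}\intrd e^{\sigma|v|^\rho}f_t(\dd v)\leq\sum_{k\geq0}\frac{\sigma^{\alpha k}M_{km}(t)}{\Gamma(\alpha k+1)}
\leq Ce^\sigma\intrd e^{\sigma|v|^\rho}f_t(\dd v).$$
Moreover,
$$\limsup_{k\to\infty}\Big(\frac{M_{km}(t)}{(k!)^\alpha}\Big)^{1/k}=m^\alpha\,\Psi_\rho(t)^{-m/\gamma}.$$
\end{lem}

\begin{proof}
The Mittag-Leffler function $\sum_kz^k/\Gamma(\alpha k+1)$ is equivalent to $\alpha^{-1}\exp(z^{1/\alpha})$ as $z\to+\infty$,
see \cite[Section 18.1]{E}. It is therefore comparable to $\exp(z^{1/\alpha})$ on $[0,\infty)$.
Take $z=\sigma^\alpha\la v\ra^m$ and use $|v|^\rho\leq\la v\ra^\rho\leq1+|v|^\rho$ to get the first claim.
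Since $\Gamma(\alpha k+1)^{1/k}\sim\alpha^\alpha(k!)^{\alpha/k}$, the Cauchy--Hadamard formula shows that the limit superior is
$(\alpha/\sigma_\rho(t))^\alpha$, which is the second claim.
\end{proof}

\section{Creation of exponential moments}\label{scre}

We begin with the orders $\rho<2$.

\begin{lem}\label{sub}
Let $\rho\in(0,2)$, $\alpha=2/\rho$ and $A>0$.
\vip
(i) Let $0<L<\liminf_{p\to\infty}p^{\gamma/\rho-1}\lambda(p)$, $\tau\in[0,\infty)$, $t>0$ and $b(s)=2^\alpha[\gamma L(s+\tau)]^{-2/\gamma}$.
If $\tau>0$, assume that $y_n(0)\leq A(n!)^\alpha b(0)^n$ for all $n\geq1$.
Then $y_n(s)\leq C(n!)^\alpha b(s)^n$ for all $n\geq1$ and $s\in(0,t]$, with $C=C(\gamma,\beta,\rho,L,\tau,t,A)$.
\vip
(ii) Let $b>0$. If $y_n(0)\leq A(n!)^\alpha b^n$ for all $n\geq1$, then $y_n(s)\leq C(n!)^\alpha b^n$ for all $n\geq1$ and $s\geq0$,
with $C=C(\gamma,\rho,b,A)$.
\end{lem}

\begin{proof}
In case (i), put $b=b(t)$, so that $b(s)=b\vartheta(s)$, and choose $\delta$ such that $(1-\delta)p^{\gamma/\rho-1}\lambda(p)\geq L$ for large $p$.
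In case (ii), take $\tau=\infty$, $\delta=1/2$ and any $t$. We apply Lemma \ref{bar} with
$$r_j=\max\{Kj,\,bj^\alpha\},\qquad j\geq2,$$
and $K$ large. Since $r_i/i$ is nondecreasing for $i\geq2$, we have
$$\frac{Y_j}{j!}=2\prod_{i=2}^j\frac{r_i}i\leq2\prod_{i=n-j+2}^n\frac{r_i}i\leq\frac2K\prod_{i=n-j+1}^n\frac{r_i}i,$$
so (a) holds if $K\geq2/\e_\delta$. In case (i), the bound $r_n\geq bn^\alpha$ gives (b) for all $n$ beyond a threshold independent of $K$.
The bound $r_n\geq Kn$ gives it for the other values of $n$, if $K$ is large.
Finally $Y_n\geq4K2^{-\alpha}b^{n-2}(n!)^\alpha$ for $n\geq2$, so (c) holds if $K$ is large.

Since $\alpha>1$, we have $r_j=bj^\alpha$ for all but finitely many $j$. Hence $Y_n\leq C(n!)^\alpha b^n$, and the result follows from $\vartheta\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}-(i)]
Apply Lemma \ref{sub}-(i) with $\rho=\rho_*$, $\tau=0$, $t=T$ and some $L\in(\ell,\ell_-)$.
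For $\sigma=\rho^{-1}(\gamma\ell s)^{\rho/\gamma}$, we have $\sigma^\alpha b(s)=\alpha^\alpha(\ell/L)^{2/\gamma}$. By Lemma \ref{ml}, for $s\in(0,T]$,
$$\intrd e^{\sigma|v|^\rho}f_s(\dd v)\leq C\sum_{n\geq0}\frac{\alpha^{\alpha n}(n!)^\alpha}{\Gamma(\alpha n+1)}\Big(\frac\ell L\Big)^{2n/\gamma}<\infty.\qedhere$$
\end{proof}

We turn to the case $\rho_*\geq2$, for which we use the notation
\begin{equation}\label{nota}
\alpha=\frac2{\rho_*}\leq1,\qquad b_\ell(t)=2^\alpha(\gamma\ell t)^{-2/\gamma},\qquad N_t=\frac{2\log(1/t)}{\gamma(1-\alpha)},
\end{equation}
with $N_t=1$ if $\alpha=1$. Then $a_\ell(t)=N_t^{1-\alpha}/b_\ell(t)$. The supersolution now grows like $(n!)^\alpha$ up to an order close to $N_t$, and like $n!$ afterwards.

\begin{lem}\label{gau}
Let $\rho_*\geq2$, $\ell\in(0,\ell_-)$ and $\mu\in(0,1)$. There are $C,S_0>0$, depending only on $\gamma,\beta,\ell,\mu$, with the following property.
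Let $t>0$ and $\tau\geq0$ satisfy $S:=t+\tau\leq S_0$. If $\tau>0$, assume that $y_n(0)\leq2(n!)^\alpha b_\ell(\tau)^{n-1}$ for all $n\geq2$. Then
\begin{align}
y_n(t)&\leq(1-\mu)\,n!\,[\mu^{1-\alpha}a_\ell(S)]^{-n}&&\hbox{for all }n\geq1,\label{g1}\\
y_n(s)&\leq C(n!)^\alpha b_\ell(s+\tau)^{n-1}&&\hbox{for }1\leq n\leq\mu N_S\hbox{ and }s\in(0,t].\label{g2}
\end{align}
\end{lem}

\begin{proof}
Fix $\delta$ with $(1-\delta)\ell_->\ell$, and set
$$\chi_j=\max\Big\{1,\frac{\ell(2j)^{\nu/2}}{(1-\delta)\lambda(2j)}\Big\}^{2/\gamma},\qquad j\geq2.$$
Then $\chi_j=1$ for large $j$, so $X=\prod_j\chi_j$ is finite. Put $N=\mu N_S$ and $a=N^{1-\alpha}/b_\ell(S)=\mu^{1-\alpha}a_\ell(S)$.
We apply Lemma \ref{bar} with
$$r_j=\chi_j\,\frac ja\,\max\Big\{1,\frac Nj\Big\}^{1-\alpha},\qquad j\geq2.$$
We have $r_j\geq\chi_jb_\ell(S)j^\alpha$, with equality if $j\leq N$. This gives (b) and (c), because $\alpha\gamma/2=1-\nu/2$ and
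$b_\ell(S)\vartheta(s)=b_\ell(s+\tau)$. Since $\prod_{j\geq1}\max\{1,N/j\}\leq e^N$, we have for all $n\geq1$
$$\frac{a^nY_n}{n!}\leq2Xa\,e^{(1-\alpha)N}\leq2Xa\,S^{-2\mu/\gamma}.$$
The right-hand side tends to $0$ with $S$, as $\mu<1$. We choose $S_0<1$ so that it is at most $\min\{\e_\delta,1-\mu\}$.
Then (a) holds, because $r_i/i\geq1/a$ for $i\geq2$. Lemma \ref{bar} now gives \eqref{g1} and \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}-(ii)]
Given $\ell<\ell_-$, choose $\ell'\in(\ell,\ell_-)$ and $\mu<1$ such that $\mu^{2-\alpha}a_{\ell'}\geq a_\ell$.
For $t\leq S_0$, the bound \eqref{g1} with $\ell'$ and $\tau=0$ yields
$\int e^{a_\ell(t)|v|^2}f_t(\dd v)\leq1+(1-\mu)\sum_{n\geq1}\mu^n\leq2$.
\end{proof}

Time shifts of a weak solution are weak solutions. Hence, if $\rho_*\geq2$,
\begin{equation}\label{shift}
\hbox{for every $s>0$ there is $a>0$ such that}\quad\sup_{u\geq s}\intrd e^{a|v|^2}f_u(\dd v)\leq2.
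\end{equation}

\section{Propagation of exponential moments}\label{spro}

Lemma \ref{sub}-(ii) already propagates every constant smaller than $\sigma$. A second use of Lemma \ref{pov} gives $\sigma$ itself.

\begin{proof}[Proof of Theorem \ref{unif}-(iii)]
Constants depend only on $\gamma,\rho,\sigma,A$. Set $\alpha=2/\rho>1$ and
$$w_n=\sigma^{-\alpha n}\Gamma(\alpha n+1),\qquad b=(\alpha/\sigma)^\alpha,\qquad\bar y_n=\sup_{t\geq0}y_n(t).$$
By Lemma \ref{ml}, we know that $\sum_ny_n(0)/w_n\leq C$, and it is enough to bound $\sum_n\bar y_n/w_n$.
\vip
{\it Step 1.} Fix $\kappa>1$ with $\kappa^2<2^{\alpha-1}$. Since $w_n/w_{n-1}\sim bn^\alpha$, we have $y_n(0)\leq C(n!)^\alpha(\kappa b)^n$.
Lemma \ref{sub}-(ii) gives
\begin{equation}\label{rough}
\bar y_n\leq C(n!)^\alpha(\kappa b)^n.
\end{equation}

{\it Step 2.} Let $\e=\e_{1/2}$ and $n\geq2$. By Lemma \ref{pov}-(ii), $y_n'\leq0$ whenever
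$\e y_n\geq\max_{1\leq j\leq n/2}\binom nj\bar y_j\bar y_{n-j}$. By Lemma \ref{cont}, it follows that
$\bar y_n\leq y_n(0)+\e^{-1}\sum_{1\leq j\leq n/2}\binom nj\bar y_j\bar y_{n-j}$.
Dividing by $w_n$, summing, and setting $k=n-j$, we find for every $m\geq2$
$$\sum_{n=0}^m\frac{\bar y_n}{w_n}\leq C+\sum_{k=1}^m\Xi_k\frac{\bar y_k}{w_k},\qquad\hbox{where}\quad
\Xi_k=\frac1\e\sum_{j=1}^k\binom{k+j}j\frac{\bar y_jw_k}{w_{k+j}}.$$

{\it Step 3.} For large $k$ and all $j\geq1$, we have $w_{k+j}/w_k\geq(b/\kappa)^j[(k+j)!/k!]^\alpha$. By \eqref{rough},
$$\Xi_k\leq C\sum_{j=1}^k\kappa^{2j}\binom{k+j}j^{1-\alpha}.$$
Since $\binom{k+j}j\geq2^j$ for $j\leq k$, this bound tends to $0$ by dominated convergence.
So $\Xi_k\leq1/2$ for $k\geq k_0$, where $k_0=k_0(\gamma,\rho,\sigma,A)$. In Step 2, we absorb the terms with $k\geq k_0$ in the left-hand side,
bound the others by \eqref{rough}, and let $m\to\infty$.
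\end{proof}

\section{A backward estimate}\label{sback}

We now bound the moments at a given time by those at a later time. Set $\Lambda_i(p)=\prod_{j=0}^{i-1}\lambda(p+j\gamma)$, with $\Lambda_0(p)=1$.

\begin{lem}\label{tay}
Let $p>2$ and $0\leq s<t$.
\vip
(i) For every integer $m\geq1$,
$$M_p(s)\leq\sum_{i=0}^{m-1}\frac{(t-s)^i}{i!}\Lambda_i(p)M_{p+i\gamma}(t)+\Lambda_m(p)\int_s^t\frac{(u-s)^{m-1}}{(m-1)!}M_{p+m\gamma}(u)\dd u.$$

(ii) If $\rho_*\leq2$, then
$$M_p(s)\leq\sum_{i\geq0}\frac{(t-s)^i}{i!}\Lambda_i(p)M_{p+i\gamma}(t).$$
\end{lem}

\begin{proof}
Both right-hand sides are nonincreasing in $s$, and $M_p(0)\leq\liminf_{s\to0}M_p(s)$. We may therefore assume $s>0$.
Lemma \ref{pov}-(i) gives (i) for $m=1$, and the general case follows by iteration.
\vip
For (ii), Theorem \ref{unif}-(i) or \eqref{shift} shows that an exponential moment of order $\rho_*$ is bounded on $[s,t]$.
Hence $M_q(u)\leq(Cq)^{q/\rho_*}$ for all $q\geq2$ and $u\in[s,t]$. Also $\lambda(q)\leq Cq^{\nu/2}$.
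On a subinterval of $[s,t]$ of length $\eta$, the remainder in (i) is thus at most
$$\frac{(C\eta)^m}{m!}(p+m\gamma)^{m\nu/2}[C(p+m\gamma)]^{(p+m\gamma)/\rho_*}.$$
Since $\nu/2+\gamma/\rho_*=1$, the $m$-th root of this quantity tends to $C'\eta$, where $C'$ does not depend on $p$.
So (ii) holds, for all $p>2$, on every subinterval of length less than $1/C'$.

Finally, if (ii) holds for all $p>2$ on two adjacent intervals, it holds on their union. Indeed, all terms are nonnegative,
$\Lambda_i(p)\Lambda_j(p+i\gamma)=\Lambda_{i+j}(p)$, and the binomial formula applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}-(i)--(iv)]
Let $L_-$ and $L_+$ be the lower and upper limits of $p^{\gamma/\rho-1}\lambda(p)$ as $p\to\infty$.
They are infinite if $\rho<\rho_*$, equal to $\ell_\pm$ if $\rho=\rho_*$, and zero if $\rho>\rho_*$. It suffices to prove that
\begin{align}
\Psi_\rho(t)&\geq\Psi_\rho(0)+\gamma L_-t&&\hbox{if }\rho<2,\label{low}\\
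\Psi_\rho(t)&\leq\Psi_\rho(0)+\gamma L_+t&&\hbox{if }\rho_*\leq\rho\leq2.\label{up}
\end{align}
The monotonicity in (iv) then follows by shifting time.
\vip
{\it Step 1.} By Lemma \ref{ml} with $m=2$, Lemma \ref{sub}-(ii) gives $\Psi_\rho(t)\geq\Psi_\rho(0)$.
Likewise, for $0<L<L_-$, Lemma \ref{sub}-(i) gives $\Psi_\rho(t)\geq\gamma L(t+\tau)$ whenever $\tau=0$ or $\gamma L\tau<\Psi_\rho(0)$.
This proves \eqref{low}.
\vip
{\it Step 2.} Let $\rho_*\leq\rho\leq2$ and $L>L_+$. Put $w_k=(L\gamma^{1-\gamma/\rho})^k(k!)^{-\gamma/\rho}$ and $u_k(t)=w_kM_{k\gamma}(t)$.
There is $k_0>2/\gamma$ such that $\lambda(k\gamma)w_k\leq(k+1)w_{k+1}$ for $k\geq k_0$. For such $k$, Lemma \ref{tay}-(ii) gives
$u_k(0)\leq\sum_{i\geq k}\binom ikt^{i-k}u_i(t)$. Consequently, for $z>0$,
$$\sum_{k\geq k_0}z^ku_k(0)\leq\sum_{i\geq k_0}(z+t)^iu_i(t).$$
By Lemma \ref{ml} with $m=\gamma$, the series $\sum_kz^ku_k(s)$ has radius of convergence $\Psi_\rho(s)/(\gamma L)$ for each $s\geq0$.
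Hence $\Psi_\rho(0)\geq\Psi_\rho(t)-\gamma Lt$, and \eqref{up} follows.
\end{proof}

\section{Lower bounds for Gaussian moments}\label{slap}

Let $F_s(\xi)=\intrd e^{\xi\cdot v}f_s(\dd v)$. By Jensen's inequality, $F_s\geq1$ and $F_s(\kappa\xi)\geq F_s(\xi)^\kappa\geq F_s(\xi)$ for $\kappa\geq1$.
The next lemma turns a lower bound for $F$ on a single sphere into an upper bound for $\sigma_2$.

\begin{lem}\label{dbl}
There is $C=C(\gamma,\beta)$ with the following property. Let $0\leq t_0<t$ and $a\in(0,1]$, and assume that
$\int e^{a|v|^2}f_s(\dd v)\leq2$ for all $s\in[t_0,t]$. Put $\Delta=(t-t_0)a^{-\gamma/2}$ and let $\zeta\geq1$.
\vip
(i) For $|\xi|=\zeta\sqrt a$ and $s\in[t_0,t]$, we have $F_s(\xi)\geq e^{-C\zeta^3\Delta}F_{t_0}(\xi)$.
\vip
(ii) If $\log F_s(\xi)\geq H$ for all $s\in[t_0,t]$ and all $\xi$ with $|\xi|=\zeta\sqrt a$, then
$$\frac{a(\zeta+2)^2}{4\sigma_2(t)}\geq H-5\log\zeta-\log_+(1/\Delta)-C.$$
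\end{lem}

\begin{proof}
Write $G_s(\zeta)=\inf\{F_s(\xi):|\xi|\geq\zeta\sqrt a\}$. This is also the infimum over the sphere $|\xi|=\zeta\sqrt a$.
In Steps 1 and 2 we prove that, for $\zeta\geq1$ and $r:=|\xi|=\zeta\sqrt a$,
\begin{equation}\label{lap}
a^{\gamma/2}\partial_sF_s(\xi)\geq c\,\zeta^{-2}\,G_s\Big(\frac\zeta{\sqrt2}-\frac12\Big)^2-C\zeta^3F_s(\xi).
\end{equation}
Point (i) follows at once. By symmetry, $\partial_sF_s(\xi)$ is the integral against $|v-\vs|^\gamma\beta(\theta)\dd\theta f_s(\dd\vs)f_s(\dd v)$
of $\int_0^{2\pi}[e^{\xi\cdot v'}-e^{\xi\cdot v}]\dd\varphi$. Let $J=\{\theta:|\theta-\pi/2|\leq1/\zeta\}$.
\vip
{\it Step 1.} The mean of $v'-v$ in $\varphi$ is $-s_\theta^2(v-\vs)$. By convexity,
$$\int_0^{2\pi}[e^{\xi\cdot v'}-e^{\xi\cdot v}]\dd\varphi\geq-2\pi s_\theta^2\,r|v-\vs|e^{\xi\cdot v}.$$
We use this for $\theta\notin J$, and we separate the two terms for $\theta\in J$. Put $z=\sqrt a|v|$.
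By \eqref{freq}, the negative contributions are at most
$$C\intrd(r\la v\ra^{1+\gamma}+\la v\ra^\gamma)e^{\xi\cdot v}f_s(\dd v)\leq Ca^{-\gamma/2}\zeta\intrd(1+z^2)e^{\xi\cdot v}f_s(\dd v).$$
If $z\leq2\zeta$, then $1+z^2\leq5\zeta^2$. Otherwise $(1+z^2)e^{\xi\cdot v}\leq(1+z^2)e^{z^2/2}\leq2e^{a|v|^2}$.
Since $F_s\geq1$, the negative contributions are at most $Ca^{-\gamma/2}\zeta^3F_s(\xi)$.
\vip
{\it Step 2.} It remains to bound from below the integral of $e^{\xi\cdot v'}$ over $\theta\in J$.
The reflection exchanging the directions of $\xi$ and $v-\vs$ gives Bobylev's identity: the mean of $e^{\xi\cdot v'}$ in $\varphi$ equals the mean of
$$e^{\xi^+\cdot v+\xi^-\cdot\vs},\qquad\xi^\pm=\frac{\xi\pm r\omega}2,$$
over the circle $\{\omega\in\sS:\omega\cdot\xi=r\cos\theta\}$. Here $|\xi^+|=rc_\theta$ and $|\xi^-|=rs_\theta$, and both are at least
$(\zeta/\sqrt2-1/2)\sqrt a$ when $\theta\in J$. If $|v-\vs|\leq1/r$, then $\xi^+\cdot v+\xi^-\cdot\vs\leq\xi\cdot v+1$. Hence
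$$\intrd\intrd|v-\vs|^\gamma e^{\xi^+\cdot v+\xi^-\cdot\vs}f_s(\dd\vs)f_s(\dd v)\geq r^{-\gamma}\big[F_s(\xi^+)F_s(\xi^-)-eF_s(\xi)\big].$$
Since $\int_J\beta(\theta)\dd\theta\asymp1/\zeta$ and $\zeta^{-1}\leq a^{\gamma/2}r^{-\gamma}\leq1$, we obtain \eqref{lap}.
\vip
{\it Step 3.} Set $\zeta_0=\zeta$ and $\zeta_{k+1}=\sqrt2(\zeta_k+1/2)$, so that $\zeta_k\leq2^{k/2}(\zeta+2)$.
Set $t_k=t-2^{-k}(t-t_0)$ and $H_k=\inf_{s\in[t_k,t]}\log G_s(\zeta_k)$, so that $H_0\geq H$.
Integrating \eqref{lap} from time $t_k$, with $\zeta_{k+1}$ in place of $\zeta$, we find
$$e^{H_{k+1}}\geq c\,\zeta_{k+1}^{-2}e^{2H_k}\int_0^{2^{-k-1}\Delta}e^{-C\zeta_{k+1}^3u}\dd u\geq c\,\zeta_{k+1}^{-5}\,2^{-k}\min\{1,\Delta\}\,e^{2H_k}.$$
Thus $H_{k+1}\geq2H_k-5\log\zeta-\log_+(1/\Delta)-C(k+1)$. Dividing by $2^{k+1}$ and summing,
$$\liminf_{k\to\infty}2^{-k}H_k\geq H-5\log\zeta-\log_+(1/\Delta)-C.$$
On the other hand, for $0<\sigma<\sigma_2(t)$ we have $F_t(\xi)\leq e^{|\xi|^2/(4\sigma)}\int e^{\sigma|v|^2}f_t(\dd v)$.
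Therefore $\limsup_k2^{-k}H_k\leq a(\zeta+2)^2/(4\sigma)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}-(v)]
We may assume that $\sigma_2(t)>0$. Then a Gaussian moment is bounded on $[t/2,t]$.
If $\rho_*\geq2$, this is \eqref{shift}. If $\rho_*<2$, point (iv) gives $\sigma_2(0)>0$, and we use the propagation theorem of \cite{F} recalled in the introduction.
By Jensen's inequality, the hypothesis of Lemma \ref{dbl} holds with $t_0=t/2$ and some small $a$.

For $s>0$ and $\omega\in\sS$, the measure $f_s$ is not carried by $\omega^\perp$. Otherwise the nonnegative function
$u\mapsto\int(v\cdot\omega)^2f_u(\dd v)$ would vanish at $s$, and so would its derivative.
But this derivative is positive by \eqref{weak}: $f_s$ is not a Dirac mass, and $v'\cdot\omega\neq0$ for almost all $(\theta,\varphi)$
when $v,\vs\in\omega^\perp$ are distinct.

As $f_s$ is centered, we deduce that $\int(v\cdot\omega)_+f_s(\dd v)>0$. By continuity, this integral is at least some $2\eta>0$ for all
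$(s,\omega)\in[t/2,t]\times\sS$. The Cauchy--Schwarz inequality gives $f_s(\{v\cdot\omega\geq\eta\})\geq\eta^2$.
So Lemma \ref{dbl}-(ii) applies with $H=\eta\zeta\sqrt a+2\log\eta$. Its right-hand side is positive for large $\zeta$, whence $\sigma_2(t)<\infty$.
\end{proof}

\section{Optimality of the Gaussian estimates}\label{sopt}

For $R\geq2$ and $m\in(0,1]$, let $g_{R,m}$ be the radial probability measure giving mass $m/(2R^2)$ to the sphere of radius $R$,
and the remaining mass to the sphere whose radius is determined by \eqref{norm}. This radius is at most $1$. So if $f_0=g_{R,m}$,
\begin{equation}\label{dat}
\frac m2\la R\ra^{p-2}\leq M_p(0)\leq2^{p/2}+m\la R\ra^{p-2}.
\end{equation}
We will use that for a radial measure $f_s$,
\begin{equation}\label{sinh}
F_s(\xi)=\intrd\frac{\sinh(|\xi||v|)}{|\xi||v|}f_s(\dd v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}-(ii)]
Take $f_0=g_{R,1}$ with $R$ large. By \eqref{dat}, $y_n(0)\leq2\la R\ra^{2n-2}$ for $n\geq2$.
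Lemma \ref{bar} applies with $\tau=\infty$, $\delta=1/2$ and $r_j=j\la R\ra^2$. It gives $y_n(s)\leq2n!\la R\ra^{2n-2}$ for all $n\geq1$ and $s\geq0$.
Hence the hypothesis of Lemma \ref{dbl} holds with $a=1/(2\la R\ra^2)$.

Choose $t_0=0$, $\zeta=R$ and $t=a^{\gamma/2}R^{-3}$. By \eqref{sinh} at time $0$ and Lemma \ref{dbl}-(i), we may take
$H=R/2-C\log R$ in Lemma \ref{dbl}-(ii). We conclude that $\sigma_2(t)\leq C/R$, which is less than $\sigma$ for large $R$.
\end{proof}

There is a weak solution starting from $g_{R,m}$ that is radial at all times. Indeed, for the cross section $\min\{\beta,j\}$, the conservative solution
exists and is unique \cite[Theorem 1.5]{LM}, hence radial. Lemma \ref{bar} applies to it with $\tau=\infty$ and $r_n=Kn$ for $K$ large, and bounds its moments
uniformly in $j$ and in time. Its integrals against functions of $C^2_b(\rd)$ are then equi-Lipschitz in time.
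A subsequence converges as $j\to\infty$, and the limit is a weak solution by \cite[Proposition 2.1]{LM}.

\begin{proof}[Proof of Theorem \ref{opt}-(i)]
The lower bounds on $\Sigma(t)$ follow from Theorem \ref{unif}-(ii). If $\rho_*=2$, a solution with $\sigma_2(0)=0$ satisfies
$\sigma_2(t)\leq a_{\ell_+}(t)$ by Theorem \ref{law}-(iv), and we are done. We now assume $\rho_*>2$ and use the notation \eqref{nota}.

Fix $d>0$ and $\mu\in(0,1)$. All asymptotics are for $t\to0$, with $d$ and $\mu$ fixed. Put
$$\ell=\ell_-,\quad N=N_t,\quad n=\mu N,\quad\tau=dt,\quad\eta=\frac d{1+d},\quad k=\Big\lfloor\frac{2\eta n}\gamma\Big\rfloor,\quad q=\frac{k\gamma}2.$$
The numbers $n$ and $q$ need not be integers. We consider a radial weak solution starting from $g_{R,m}$, where
$\la R\ra^2=q^\alpha b_\ell(\tau)$ and $m=e^{-\alpha q}$.
\vip
{\it Step 1.} Define
$$W_p(s)=\Big(\frac p{2e}\Big)^{\alpha/2}b_\ell(s+\tau)^{1/2}\,\tau^{2/(\gamma p)}.$$
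We claim that, uniformly in $s\in(0,t]$ and $2q\leq p\leq(1+\mu)N$,
\begin{equation}\label{two}
M_{2q}(0)^{1/(2q)}\geq(1-o(1))W_{2q}(0)\qquad\hbox{and}\qquad M_p(s)^{1/p}\leq(1+o(1))W_p(s).
\end{equation}
The first bound follows from \eqref{dat}. Since $q^je^{-q}\leq j!$, \eqref{dat} also gives $y_j(0)\leq2(j!)^\alpha b_\ell(\tau)^{j-1}$
for all $j\geq2$ when $t$ is small. So Lemma \ref{gau} applies with any $\ell'<\ell$ and any $\mu'\in((1+\mu)/2,1)$.
Use \eqref{g2} at order $j=\lceil p/2\rceil$, the bound $M_p^{1/p}\leq y_j^{1/(2j)}$, Stirling's formula and $\log(1/\tau)=O(N)$.
This gives the second bound up to a factor $(\ell/\ell')^{1/\gamma}$, and $\ell'<\ell$ is arbitrary.
\vip
{\it Step 2.} Let $W=W(t)$ satisfy $W^2\asymp N^\alpha t^{-2/\gamma}$. Suppose that, uniformly in $s\in[t-t/N,t]$,
\begin{equation}\label{hyp}
M_p(s)^{1/p}\geq(1-o(1))W\quad\hbox{for some }p=p(s)=2n+o(N).
\end{equation}
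We show that
\begin{equation}\label{ccl}
\sigma_2(t)\leq(1+o(1))\frac n{eW^2}.
\end{equation}
With $j=\lceil p/2\rceil$, Minkowski's inequality gives $(\int|v|^{2j}f_s(\dd v))^{1/(2j)}\geq(1-o(1))W$.
For $|\xi|=r:=2n/(\sqrt eW)$, we deduce from \eqref{sinh} and Stirling's formula that
$$F_s(\xi)\geq\frac{r^{2j}}{(2j+1)!}\intrd|v|^{2j}f_s(\dd v)\geq e^{n+o(N)}.$$
By Theorem \ref{unif}-(ii), Lemma \ref{dbl} applies with $t_0=t-t/N$ and $a=a_{\ell/2}(t/2)\asymp t^{2/\gamma}N^{1-\alpha}$.
Here $\zeta=r/\sqrt a\asymp\sqrt N$ and $\log_+(1/\Delta)=O(\log N)$. We obtain $(1+o(1))r^2/(4\sigma_2(t))\geq n+o(N)$, which is \eqref{ccl}.
\vip
{\it Step 3.} We prove the upper bound up to a constant. Take $\mu=1/4$, $d\geq1$ and $p=2q$, so that $p\in[N/5,N/2]$ for small $t$.
Put $V=N^{1-\nu/2}/\tau$. For small $t$, \eqref{two} gives $M_p(0)^{\gamma/p}\geq cV$ and $M_{2p}(s)^{\gamma/(2p)}\leq CV$ on $(0,t]$,
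with $c,C$ independent of $d$. By Lemma \ref{pov}-(i) and H\"older's inequality $M_{p+\gamma}\leq M_p^{1-\gamma/p}M_{2p}^{\gamma/p}$,
$$(M_p^{\gamma/p})'\geq-\frac\gamma p\lambda(p)M_{2p}^{\gamma/p}\geq-CN^{\nu/2-1}V^2=-\frac{CV}\tau.$$
Fixing $d$ large enough, we get $M_p(s)^{\gamma/p}\geq cV/2$ on $[0,t]$. As $p\leq2n$, \eqref{hyp} holds at order $2n$ with $W=(cV/2)^{1/\gamma}$.
By \eqref{ccl}, $\Sigma(t)\leq Ct^{2/\gamma}N^{1-\alpha}$, as required.
\vip
{\it Step 4.} Assume now that $\ell_+=\ell$, and let $d$ and $\mu$ be arbitrary. Put $I=\lfloor(1+\mu)N/\gamma\rfloor$ and, for $k\leq i\leq I$,
$$Z_i(s)=\frac{M_{i\gamma}(s)}{W_{i\gamma}(s)^{i\gamma}},\qquad
P_i(s)=\binom ik\Big(\frac\tau{s+\tau}\Big)^k\Big(\frac s{s+\tau}\Big)^{i-k}.$$
By \eqref{two}, $Z_k(0)\geq e^{-o(N)}$ and $Z_i(s)\leq e^{o(N)}$. Since $\lambda(p)\sim\ell p^{\nu/2}$, Stirling's formula gives, uniformly in $i$ and $s\in[0,t]$,
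\begin{align*}
\Lambda_{i-k}(k\gamma)&=e^{o(N)}(\ell\gamma^{\nu/2})^{i-k}(i!/k!)^{\nu/2},\\
W_{i\gamma}(s)^{i\gamma}&=e^{o(N)}(\ell\gamma^{\nu/2})^{-i}(i!)^{1-\nu/2}(s+\tau)^{-i}\tau^{2/\gamma}.
\end{align*}
Apply Lemma \ref{tay}-(i) between times $0$ and $s\in[t-t/N,t]$, with $p=k\gamma$ and at order $I-k$. After division by $W_{k\gamma}(0)^{k\gamma}$, it reads
$$e^{-o(N)}\leq\sum_{i=k}^{I-1}P_i(s)Z_i(s)+\int_0^s\frac{I\,P_{I-1}(u)}{u+\tau}Z_I(u)\dd u.$$
The $P_i$ are binomial probabilities, so Hoeffding's inequality gives
$$P_i(u)\leq\exp\Big[-\frac2i\Big(k-\frac{i\tau}{u+\tau}\Big)^2\Big].$$
For $u\leq t$, we have $(I-1)\tau/(u+\tau)-k\geq\eta(1-\mu)N/\gamma-2$. The integral is therefore at most $e^{-cN}$.
So there is $i=i(s)$ such that $P_i(s)Z_i(s)\geq e^{-o(N)}$. This forces both $Z_i(s)\geq e^{-o(N)}$ and $P_i(s)\geq e^{-o(N)}$.
Since $\tau/(s+\tau)=\eta+o(1)$, the latter implies $i\gamma=k\gamma/\eta+o(N)=2n+o(N)$.

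We have proved \eqref{hyp} with $W=W_{2n}(t)$. As $\tau^{2/(\gamma n)}\to e^{-(1-\alpha)/\mu}$, \eqref{ccl} gives
$$\limsup_{t\to0}\frac{\Sigma(t)}{a_\ell(t)}\leq(1+d)^{2/\gamma}\big(\mu e^{1/\mu-1}\big)^{1-\alpha}.$$
Letting $d\to0$ and $\mu\to1$ completes the proof.
\end{proof}

\end{document}
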